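# Singular fibres of very general Lagrangian fibrations, without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehn and Sawon described the general singular fibres of a very general Lagrangian fibration. Their proofs rest on the Hwang–Oguiso classification of singular fibres. We give a short direct proof that uses neither that classification nor Kodaira's. The list of fibres comes from the fact that a vector field on $\mathbb P^1$ has two zeros.

## 1. Introduction

Let $(X,\sigma)$ be an irreducible holomorphic symplectic manifold of dimension $2n$. Let $\pi:X\to\mathbb P^n$ be a Lagrangian fibration, and put $L=\pi^*\mathcal O(1)$. The deformations of $X$ on which $L$ stays of type $(1,1)$ form a smooth hypersurface $\mathcal H$ in the Kuranishi space, and $\pi$ deforms along $\mathcal H$ [Ma2]. *Very general* means outside a countable union of proper analytic subsets of $\mathcal H$.

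As in [Sa], a rank-one *semistable degeneration* is a cycle of $k\ge1$ copies of $\mathbb P(\mathcal O_A\oplus\mathcal L)$. Here $A$ is an abelian variety of dimension $n-1$, $\mathcal L\in\operatorname{Pic}^0A$, and each infinity section is glued to the next zero section by a translation. The curves of Kodaira types II, III and IV are a cuspidal rational curve, two smooth rational curves meeting in a tacnode, and three smooth rational curves meeting in an ordinary planar triple point.

**Theorem.** *Let $\pi$ be very general, let $B$ be a component of the discriminant hypersurface, and let $t\in B$ be general. Then all components of $X_t$ have the same multiplicity $m$, and $(X_t)_{\rm red}$ has a cyclic étale cover $F$ of degree $m$ for which one of the following holds.*

1. *$F$ is an abelian variety, and $m>1$.*
2. *$F$ is a semistable degeneration, and $m\le2$.*
3. *$F$ is a fibre bundle over an abelian variety of dimension $n-1$, with fibre of type II, III or IV.*

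This is Sawon's theorem [Sa, Theorem 2], with the covers made explicit. His second case also allows $m=2$; see the remark after [Sa, Proposition 6]. It is now known that $m=1$ [KOS, KV], so that $X_t=F$. The appendix reproduces a proof of this, to cover the stricter reading in which a semistable fibre must be reduced. The proof of the Theorem does not use the appendix.

### Previous proofs

Lehn [Le, Theorem 5.7] uses the deformation theory of Lagrangian normal crossing subvarieties. Sawon uses Picard number one, a non-projective analogue of Oguiso's Shioda–Tate formula [Og], and monodromy. Kim, Oguiso and Shinder [KOS, Corollary 1.2] add reducedness to Sawon's argument.

All three obtain the shape of the fibre from the classification of Hwang and Oguiso [HO1, HO2]. That classification involves twisted vector fields, Albanese maps and a Kodaira-type analysis of intersection numbers. For projective fibrations there are also classifications by Matsushita [Ma1], in dimension four, and by Kim [Ki], using Néron models.

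### What is new

The statement is known; the contribution is the proof. Section 2 replaces the Shioda–Tate and monodromy arguments by a few lines on linear systems. Sections 3–6 replace the classification by three observations.

- If one extracts an $m$-th root at the outset, then $\mathbb C^n$ acts with a dense orbit on every component of the fibre.
- Comparing two stabilizers then retracts each normalized component onto a closed orbit, with fibre $\mathbb P^1$.
- The conductor exponents of the singularities are vanishing orders of a vector field on this $\mathbb P^1$, so they are at most $2$. This bound gives both the list of singularities and the bundle structure in case 3.

The use of Picard number one is Sawon's. The Hamiltonian action, the one-form of Section 4, the plane curve slices with their dualizing forms, and the root cover all appear in [HO1, HO2]. We prove what we need about them.

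### Tools

Besides basic complex geometry, we use the local Torelli theorem [Be], Kodaira's embedding theorem, and the classical conductor formula for plane curves (see [Se, Chapter IV]).

**Conductor formula.** *Let $R=\{h(x,y)=0\}$ be a reduced plane curve germ with branches $R_j$. Let $s$ be a coordinate on the normalization $\tilde R_j$, and put*
$$c_j=2\delta(R_j)+\sum_{k\ne j}R_j\cdot R_k. \tag{1}$$
*The vector field $h_y\partial_x-h_x\partial_y$ lifts to $\tilde R_j$ with a zero of order exactly $c_j$. Any collection of holomorphic functions $g_j=O(s^{c_j})$ on the $\tilde R_j$ comes from a holomorphic function on $R$.*

## 2. The multiplicities are equal

We first recall why a very general $X$ has Picard number one. By local Torelli, the tangent space of $\mathcal H$ is $H^{1,1}\cap L^\perp$, with orthogonals taken for the Beauville–Bogomolov form. A rational class of type $(1,1)$ throughout $\mathcal H$ is orthogonal to $\sigma$, to $\bar\sigma$ and, by differentiation, to this tangent space. These span $L^\perp$, so the class is a multiple of $L$. Each of the countably many other rational classes has type $(1,1)$ only on a proper analytic subset of $\mathcal H$.

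Now let $D$ be a component of $\pi^{-1}(B)$ that maps onto $B$. Since $\operatorname{Pic}X$ has rank one, some positive multiple $kD$ is the divisor of a section of a power of $L$. Since $\pi_*\mathcal O_X=\mathcal O_{\mathbb P^n}$, this section is pulled back from $\mathbb P^n$. Thus $kD=\pi^*B'$ for an effective divisor $B'$, whose support is $\pi(D)=B$. Hence
$$\pi^*B=mD\quad\text{for some }m\ge1. \tag{2}$$

## 3. The group action

**Choice of $t$.** Let $\nu:\tilde D\to D$ be the normalization. Put $S=\operatorname{Sing}D$ and $\tilde S=\nu^{-1}(S)$, with their reduced structures. Stratify each of $D$, $\tilde D$ and $\tilde S$ by its iterated singular loci. Choose a smooth point $t\in B$ that is a regular value of the map from every stratum to $B$. By generic smoothness, this excludes only a proper subvariety of $B$.

**Extracting a root.** Take coordinates $z_1,\dots,z_n$ on a polydisc $U$ centred at $t$, with $B=\{z_n=0\}$. By (2), $\pi^*z_n$ is locally an $m$-th power. The germs of its $m$-th roots form a cyclic étale cover $X'\to\pi^{-1}(U)$ of degree $m$. Let $f_n$ be the tautological root on $X'$, and let $f_i$ be the pullback of $z_i$ for $i<n$.

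The map $f=(f_1,\dots,f_n)$ is proper onto a polydisc. Where $f_n\neq0$, its fibres are fibres of $\pi$. Hence the $f_i$ Poisson commute, and all fibres of $f$ are connected by Stein factorization.

From now on $D,S,\tilde D,\tilde S$ denote their pullbacks to $X'$. Thus $f_n$ is a reduced equation of $D$. Denote their fibres over $t$ by
$$F=f^{-1}(0),\qquad \Sigma=F\cap S,\qquad Y=\nu^{-1}(F),\qquad E=\nu^{-1}(\Sigma).$$

**The flows.** Define vector fields $v_i$ by $\sigma(v_i,\cdot)=df_i$. They commute, preserve $f$, and are complete because $f$ is proper. So they define an action of the vector group
$$V=W\oplus\mathbb Cv,\qquad W=\langle v_1,\dots,v_{n-1}\rangle,\qquad v=v_n.$$
The action lifts to $\tilde D$ and preserves all strata. By the choice of $t$, the forms $df_1,\dots,df_{n-1}$ are independent at every point of $F$. Therefore all $W$-orbits in $F$ and $Y$ have dimension $n-1$.

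At a point over $t$, a stratum submerges onto $B$ and its fibre contains a $W$-orbit. Its dimension there is thus at least $2n-2$. The singular loci of $\tilde D$, $S$ and $\tilde S$ have smaller dimension. So at points over $t$, these three spaces are smooth and submerge onto $B$.

It follows that $Y$ is a compact $n$-manifold, and that $\Sigma$ and $E$ are compact $(n-1)$-manifolds, possibly empty. Each component of $\Sigma$ or $E$ is a single $W$-orbit, hence a torus.

On $D$, the form $df_n$ vanishes exactly along $S$. This has two consequences.

- The flow of $v$ fixes $\Sigma$ pointwise. Since $\nu$ is finite, it also fixes $E$ pointwise.
- On $F\setminus\Sigma=Y\setminus E$, all the $df_i$ are independent and $v_1,\dots,v_n$ form a frame.

In particular $F$ is a generically reduced complete intersection, hence reduced, and $Y$ is its normalization. The pullback of $X_t$ to $X'$ is defined by $f_1,\dots,f_{n-1},f_n^m$. So every component of $X_t$ has multiplicity $m$, and $F\to(X_t)_{\rm red}$ is a cyclic étale cover of degree $m$. Since $\sigma(v_i,v_j)=0$, the form $\sigma$ pulls back to zero on $Y$ and on every orbit.

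**Compact orbits are abelian varieties.** The following argument is due to Voisin (see [Ca]). A compact orbit $T$ in $F$ or $Y$ is a torus immersed in $X$, and $\sigma$ and $\bar\sigma$ vanish on it. Take a rational class in $H^2(X)$ close to a Kähler class. Its $(1,1)$-part is Kähler, so its pullback to $T$ is a rational Kähler class. Hence $T$ is projective.

If $\Sigma=\emptyset$, then $F$ is a single $V$-orbit, and $m>1$ because $X_t$ is singular. This is case 1.

Assume from now on that $\Sigma\ne\emptyset$. Every component of $Y$ then meets $E$, since otherwise its image would be a proper open and closed subset of $F$.

## 4. A retraction

At $q\in Y$, choose $u_1,\dots,u_{n-1}\in T_q\tilde D$ with $df_j(u_i)=\delta_{ij}$. Put
$$\varphi(\xi)=\sum_{i<n}\sigma(\nu_*\xi,\nu_*u_i)\,v_i\in W\qquad(\xi\in T_qY). \tag{3}$$
The $u_i$ are unique modulo the isotropic subspace $T_qY$. So $\varphi$ is a well-defined holomorphic $W$-valued one-form on $Y$. By construction, $\varphi(w)=w$ for $w\in W$, and $\varphi(v)=0$.

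**Lemma 1.** *Let $e\in E$, let $Y_0$ be the component of $Y$ containing $e$, and let $A=W\cdot e=W/\Lambda$. Then*
$$a(q)=\Big(\int_e^q\varphi\Big)\cdot e$$
*defines a $W$-equivariant holomorphic retraction $a:Y_0\to A$. It is a $\mathbb P^1$-bundle, and $v$ is tangent to its fibres.*

*Proof.* The set $Y_0\setminus E$ is connected and is a union of open $V$-orbits. So it is a single orbit $V/\Gamma$. The pullback of $\varphi$ to $V$ is the differential of the projection $\operatorname{pr}:V\to W$ along $v$. Hence $\varphi$ is closed. Every loop in $Y_0$ can be moved off $E$, so the group of periods of $\varphi$ is $\operatorname{pr}(\Gamma)$.

An element of $\Gamma$ fixes the dense orbit pointwise, so it fixes $e$. The flow of $v$ also fixes $e$. Therefore $\operatorname{pr}(\Gamma)\subset\Lambda$, and $a$ is well defined. It is an equivariant retraction because $\varphi(w)=w$.

By equivariance, $Y_0=(W\times C)/\Lambda$, where $C=a^{-1}(e)$ is a smooth compact curve. The group $\Lambda$ permutes the components of $C$ transitively, because $Y_0$ is connected. It also fixes $e$, so $C$ is connected. Finally, $v$ is tangent to $C$, and its zero set $C\cap E$ is finite and nonempty. Hence $C\cong\mathbb P^1$. ∎

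The fibres of $a$ are the leaves of $\ker\varphi$, so they do not depend on $e$. We call them *lines*. For each component $Y_0$ there are two possibilities.

**(I) The field $v$ has two simple zeros on each line.** Write $v=\lambda s\partial_s$ on $C$, with $s(e)=0$. The group $\Lambda$ preserves $v$ and $e$, so it multiplies $s$ by a character. Thus $Y_0=\mathbb P(\mathcal O_A\oplus\mathcal L)$ with $\mathcal L$ flat, hence in $\operatorname{Pic}^0A$. The set $E\cap Y_0$ consists of the zero and infinity sections. Their normal bundles are $\mathcal L$ and $\mathcal L^{-1}$, and the eigenvalues of $v$ along the lines there are $\lambda$ and $-\lambda$.

**(II) The field $v$ has one double zero on each line.** Then $E\cap Y_0=A$.

## 5. The singularities

Fix $p\in\Sigma$. The space $Z=\{f_1=\dots=f_{n-1}=0\}$ is smooth of dimension $n+1$ along $F$, and the kernel of $\sigma|_Z$ is spanned by $W$.

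Choose $u_i\in T_pS$ with $df_j(u_i)=\delta_{ij}$, and define a linear projection
$$\ell:T_pZ\to W,\qquad \ell(\xi)=\sum_{i<n}\sigma(\xi,u_i)\,v_i.$$
The $u_i$ are unique modulo $T_p\Sigma=W$, so $\ell$ does not depend on them. At a point of $E$, the vectors $u_i$ in (3) can be chosen tangent to $\tilde S$. Therefore
$$\varphi_e=\ell\circ\nu_*\quad\text{for every }e\in\nu^{-1}(p). \tag{4}$$

Let $P\subset Z$ be a smooth surface germ at $p$ with $T_pP=\ker\ell$. Near $p$, the action of $W$ gives identifications
$$Z=W\times P,\qquad F=W\times R,\qquad R=\{h=0\},\quad h=f_n|_P.$$
Here $R$ is a reduced singular plane curve germ. Its branches $R_j$ correspond to the points $e_j$ of $\nu^{-1}(p)$, and $Y=W\times\tilde R_j$ near $e_j$.

**Lemma 2.** *The germ $R$ is a node, a cusp, a tacnode or an ordinary triple point. The zeros of $v$ at the $e_j$, along the lines, are all simple for a node and all double otherwise.*

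*Proof.* The field $v$ is $W$-invariant, so it projects to a field $\bar v$ on $P$. Since $W$ spans the kernel of $\sigma|_Z$, the form $\sigma|_P$ is symplectic and $\sigma|_P(\bar v,\cdot)=dh$. Thus $\bar v$ is a unit times $h_y\partial_x-h_x\partial_y$, and it vanishes to order $c_j$ on $\tilde R_j$.

The line through $e_j$ is transverse to the $W$-orbits. Its germ therefore projects isomorphically onto $\tilde R_j$, taking $v$ to $\bar v$. So $c_j$ is the order of a zero of a vector field on $\mathbb P^1$, which gives
$$c_j\le2\quad\text{for all }j.$$

Now apply (1). If some branch is singular, it is the only branch and has $\delta=1$, so $R$ is a cusp. Otherwise $R$ has two smooth branches with intersection number $1$ or $2$, or three smooth pairwise transverse branches. For the node both $c_j$ equal $1$. In the other cases all $c_j$ equal $2$. ∎

Since $F$ is connected, Lemma 2 shows that either all components of $Y$ satisfy (I), or all satisfy (II).

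## 6. Gluing

**Simple zeros give case 2.** Here $F$ has normal crossings. At a node, the Hamiltonian field $\bar v$ has trace zero, so its eigenvalues on the two branches are opposite. The eigenvalues at the two zeros on a line are also opposite. By connectedness, only two eigenvalues $\pm\lambda$ occur, and they divide $E$ into two parts $E_+$ and $E_-$.

Each component of $Y$ has one section in $E_+$, which we take as its zero section, and one in $E_-$. The map $\nu$ sends each of $E_\pm$ bijectively and equivariantly, hence isomorphically, onto $\Sigma$. So $F$ is obtained by matching the infinity sections with the zero sections. Since $F$ is connected, the components form a single cycle.

The gluing maps are $W$-equivariant. Hence all the sections are the same abelian variety $W/\Lambda$, glued by translations. The Hessian of $f_n|_Z$ makes the normal bundles of two glued sections dual, so $\mathcal L$ is the same for all components. Thus $F$ is a semistable degeneration.

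A generator of the deck group of $X'$ preserves $\sigma$ and $f_1,\dots,f_{n-1}$. It multiplies $f_n$, and hence $v$, by a primitive $m$-th root of unity $\zeta$. So $\zeta\lambda=\pm\lambda$, and $m\le2$.

**Double zeros give case 3.** Here the maps of Lemma 1 together form a retraction $a:Y\to E$. Since $a|_E$ is the identity, $\nu\circ a$ descends to an equivariant retraction of sets $r:F\to\Sigma$. It is holomorphic away from $\Sigma$.

Near $p\in\Sigma$, on the branch $W\times\tilde R_j$, it is given by
$$r(w,s)=(w+g_j(s))\cdot p,\qquad g_j(s)=\int_0^s\varphi|_{\{0\}\times\tilde R_j}.$$
The vector $\nu_*\partial_s$ at $e_j$ lies in $T_pP=\ker\ell$. So (4) gives $g_j'(0)=0$, that is, $g_j=O(s^2)$. Since $c_j=2$, the conductor formula shows that the $g_j$ come from a holomorphic map $g:R\to W$. Hence $r$ is holomorphic.

The image $\Sigma=r(F)$ is connected, so it is an abelian variety of dimension $n-1$. By equivariance, $r$ is a fibre bundle. Near $p$, the fibre $r^{-1}(p)$ is the graph $w=-g$, which is isomorphic to $R$. Away from $p$ this fibre is smooth. Its normalization is the disjoint union of the lines $a^{-1}(e_j)$, one for each branch of $R$. It is therefore of type II, III or IV, according as $R$ is a cusp, a tacnode or a triple point.

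This proves the Theorem. ∎

## Appendix. Multiplicity one

The following result and its proof are due to Kim, Oguiso and Shinder [KOS]. Kamenova and Verbitsky [KV] obtained the result independently.

**Proposition.** *The class of $L$ is primitive in $H^2(X,\mathbb Z)$.*

For very general $X$ this gives $\operatorname{Pic}X=\mathbb ZL$. We can then take $k=1$ in Section 2, so $m=1$ and $X_t=F$.

We use Kollár's theorems [Ko1, Theorem 2.1], [Ko2, Theorem 3.1] and [Ko3, Corollary 10.15]. For a surjection $g:T\to\mathbb P^n$ from a projective manifold, they state:

- The sheaves $R^ig_*\omega_T$ are torsion free, and $Rg_*\omega_T\cong\bigoplus_iR^ig_*\omega_T[-i]$.
- If a positive power of a line bundle $N$ is the pullback of an ample bundle, then $R^ig_*(\omega_T\otimes N)$ has no higher cohomology.

*Proof.* The claim is topological, and projective manifolds are dense in $\mathcal H$ [GHJ, §26]. So assume that $X$ is projective and that $L=M^d$ with $d\ge2$.

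Take the $d$-fold cyclic cover of $X$ branched along a smooth member of $|L|$. Its canonical bundle pushes forward to $\bigoplus_{j=0}^{d-1}M^j$. By Kollár's theorems and the projection formula, each of $R\pi_*M^{\pm1}$ is a direct sum of shifted torsion-free sheaves.

Put $\mathcal G_\pm=\bigoplus_iR^i\pi_*M^{\pm1}$. Grothendieck duality gives
$$\bigoplus_p\mathcal Ext^p(\mathcal G_+,\omega_{\mathbb P^n})\cong\mathcal G_-.$$
The terms with $p>0$ are torsion, so they vanish. Thus $\mathcal G_+$ is locally free, with Serre dual $\mathcal G_-$. By the vanishing theorem and Serre duality, $\mathcal G_+(j)$ has only $H^0$ for $j\ge0$ and only $H^n$ for $j<0$.

By Horrocks' criterion, a bundle on $\mathbb P^n$ whose twists have no intermediate cohomology is a sum of line bundles. Hence $\mathcal G_+$ is a sum of bundles $\mathcal O(-b)$, and the same vanishings force $0\le b\le n$. Its rank is at most $2^n$, because $M$ is torsion on a general fibre, which is an $n$-dimensional torus.

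The Euler characteristic of a line bundle on $X$ depends only on its Beauville–Bogomolov square [GHJ, §23]. That square is zero for powers of $M$. So for all $j$,
$$n+1=\chi(\mathcal O_X)=\chi(M\otimes L^j)=\sum_{b=0}^n\epsilon_b\,\chi(\mathcal O_{\mathbb P^n}(j-b)),$$
where $\epsilon_b$ counts the summands $\mathcal O(-b)$ of the $R^i\pi_*M$ with signs $(-1)^i$. In particular $\sum|\epsilon_b|\le2^n$.

The $n+1$ polynomials $\chi(\mathcal O(j-b))$ are linearly independent, as one sees at $j=0,\dots,n$. The Koszul resolution of a point gives $1=\sum_b(-1)^b\binom nb\chi(\mathcal O(j-b))$. Therefore $\sum|\epsilon_b|=(n+1)2^n$, a contradiction. ∎

## References

- [Be] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).
- [Ca] F. Campana, *Isotrivialité de certaines familles kählériennes de variétés non projectives*, Math. Z. 252 (2006).
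- [GHJ] M. Gross, D. Huybrechts, D. Joyce, *Calabi–Yau Manifolds and Related Geometries*, Springer, 2003.
- [HO1] J.-M. Hwang, K. Oguiso, *Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration*, Amer. J. Math. 131 (2009).
- [HO2] J.-M. Hwang, K. Oguiso, *Multiple fibers of holomorphic Lagrangian fibrations*, Commun. Contemp. Math. 13 (2011).
- [Ki] Y.-J. Kim, *Kodaira-type classification of singular fibers of some minimal abelian fibrations*, arXiv:2603.02347.
- [KOS] Y.-J. Kim, K. Oguiso, E. Shinder, *Obstructions for codimension one multiple fibers of Lagrangian and Calabi–Yau fibrations*, arXiv:2608.10102.
- [Ko1] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).
- [Ko2] J. Kollár, *Higher direct images of dualizing sheaves II*, Ann. of Math. 124 (1986).
- [Ko3] J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton University Press, 1995.
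- [KV] L. Kamenova, M. Verbitsky, *Lagrangian fibrations on hyperkähler manifolds have no multiple fibers in codimension one*, arXiv:2609.14804.
- [Le] C. Lehn, *Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds*, Math. Res. Lett. 23 (2016).
- [Ma1] D. Matsushita, *On singular fibres of Lagrangian fibrations over holomorphic symplectic manifolds*, Math. Ann. 321 (2001).
- [Ma2] D. Matsushita, *On deformations of Lagrangian fibrations*, in *K3 Surfaces and Their Moduli*, Progr. Math. 315, 2016.
- [Og] K. Oguiso, *Shioda–Tate formula for an abelian fibered variety and applications*, J. Korean Math. Soc. 46 (2009).
- [Sa] J. Sawon, *Singular fibres of very general Lagrangian fibrations*, arXiv:1905.03386.
- [Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.
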